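\documentclass[a4paper,10pt,twoside,notitlepage]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ht}{\widetilde H^s}

\title[Directional antilocality and Green operators]{A short proof of
uniqueness in the Calder\'on problem for directionally antilocal
Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Covi, Garc\'ia-Ferrero and R\"uland proved that partial exterior measurements
determine a bounded potential when the principal part $L$ of the equation is a
stable operator that is antilocal in a cone. We give a short proof of this
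theorem under the same hypotheses. The difference of two Dirichlet-to-Neumann
maps is $-L(G_{q_1}-G_{q_2})L$, where $G_q$ is the Green operator, and
antilocality allows one to cancel both factors $L$. Neither Runge approximation
nor an Alessandrini identity is needed. We also shorten the proof of the
associated single measurement result, and we show that on connected domains
uniqueness persists in geometries in which Runge approximation fails.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The fractional Calder\'on problem \cite{GSU20} asks whether the potential in a
nonlocal Schr\"odinger equation can be found from measurements outside the
domain. Covi, Garc\'ia-Ferrero and R\"uland \cite{CGR22} studied it for
generators of stable processes that jump only in the directions of a cone. Their
main uniqueness theorem, \cite[Theorem 3]{CGR22}, is the end of a chain of
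results: a duality theorem, a Runge approximation theorem, an Alessandrini
identity, and a limit in products of solutions. This article contains the
following.
\begin{itemize}
\item A proof of that theorem, in its full generality, which replaces the chain
by two cancellations in one operator identity (Theorem~\ref{thm:main}).
\item A proof of the single measurement result \cite[Theorem 4]{CGR22} which
needs no boundary regularity and no covering argument
(Theorem~\ref{thm:single}; see Remark~\ref{rmk:provisos} for two provisos).
\item An extension to measurement sets that see only a small part of the domain
(Theorem~\ref{thm:local}).
\end{itemize}
No result of \cite{CGR22} is used in the proofs. Its statements are numbered as
in the arXiv version.

\subsection{The direct problem}

Let $s\in(0,1)$ and let $\cC\subset\R^n\setminus\{0\}$ be an open, non-empty,
convex cone. Let $a\in L^1(\Ss^{n-1})$ be even, non-negative, and non-zero
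exactly on $(-\cC\cup\cC)\cap\Ss^{n-1}$. We consider
\[
Lu(x):=\frac12\int_{\R^n}\big(2u(x)-u(x+y)-u(x-y)\big)k(y)\,dy,
\qquad k(y):=\frac{a(y/|y|)}{|y|^{n+2s}}.
\]
This is the Fourier multiplier with symbol
\begin{equation}\label{eq:symbol}
\ell(\xi)=\int_{\R^n}\big(1-\cos(y\cdot\xi)\big)k(y)\,dy
=c_s\int_{\Ss^{n-1}}|\xi\cdot\theta|^{2s}a(\theta)\,d\theta,
\end{equation}
which is positive for $\xi\neq0$. These are the conditions (A1)--(A3) of
\cite{CGR22}. The factor $\frac12$ normalizes $L$ so that it matches the
bilinear forms used there.

For $A\subset\R^n$ put $\cC(A):=(A+\cC)\cup(A-\cC)$. Throughout, $\Omega$ is a
non-empty, bounded, open set, with no regularity assumed, and
\[
E:=\cC(\Omega)\setminus\overline\Omega
\]
is the part of the exterior on which data are prescribed and measured. For
$q\in L^\infty(\Omega)$ and $u,v\in H^s(\R^n)$ set
\[
B_q(u,v):=\frac12\iint_{\cC(\Omega)\times\cC(\Omega)}
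\big(u(x)-u(y)\big)\big(v(x)-v(y)\big)k(x-y)\,dx\,dy+\int_\Omega quv\,dx,
\]
and let $\tilde B_q$ be the same expression with the double integral taken over
$\R^n\times\R^n$. For open $U$, let $\Ht(U)$ be the closure of $C_c^\infty(U)$
in $H^s(\R^n)$. Given $f\in\Ht(E)$, a solution of
\begin{equation}\label{eq:dirichlet}
(L+q)u=0\ \text{ in }\Omega,\qquad u=f\ \text{ in }E
\end{equation}
is a function $u\in f+\Ht(\Omega)$ with $B_q(u,v)=0$ for all
$v\in\Ht(\Omega)$. This is the notion of \cite[Definition 3.3]{CGR22}, with $u$
extended by zero outside $\cC(\Omega)$.

We call $q\in L^\infty(\Omega)$ \emph{admissible} if $u=0$ is the only solution
for $f=0$. This holds whenever \eqref{eq:dirichlet} is well-posed. For
admissible $q$ there is a unique solution $u_f$ for each $f$
(Lemma~\ref{lem:DN}), and the two Dirichlet-to-Neumann maps of \cite{CGR22} are
given by
\[
\langle\Lambda_qf,h\rangle:=B_q(u_f,h),\qquad
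\langle\tilde\Lambda_qf,h\rangle:=\tilde B_q(u_f,h),\qquad h\in C_c^\infty(E).
\]

\subsection{Antilocality in cones}

The structural hypothesis is a directional form of unique continuation which
goes back to Ishikawa; see \cite{I86} and \cite[Definition 1.1]{CGR22}.

\begin{defi}\label{def:anti}
$L$ is \emph{$-\cC\cup\cC$-antilocal} if for every $u\in C_c^\infty(\R^n)$ and
every open set $U$
\begin{equation}\label{eq:anti}
u=Lu=0\ \text{ in }U\quad\Longrightarrow\quad u=0\ \text{ in }\cC(U).
\end{equation}
\end{defi}

\subsection{The inverse problem}

The first statement is the main uniqueness theorem of \cite{CGR22}.

\begin{thm}[{Infinitely many measurements, \cite[Theorem 3]{CGR22}}]
\label{thm:main}
Let $L$ be $-\cC\cup\cC$-antilocal and let $q_1,q_2\in L^\infty(\Omega)$ be
admissible. Let $W_1,W_2\subset E$ be open sets with $\Omega\subset\cC(W_j)$
for $j=1,2$. If
\begin{equation}\label{eq:data}
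\Lambda_{q_1}f|_{W_2}=\Lambda_{q_2}f|_{W_2}
\quad\text{for all }f\in C_c^\infty(W_1),
\end{equation}
then $q_1=q_2$. The same holds with $\tilde\Lambda$ in place of $\Lambda$.
\end{thm}

The idea is to treat the Green operator $G_q$ of $L+q$ in $\Omega$ as the
unknown. The data depend nonlinearly on $q$, but they are affine in $G_q$:
\[
\Lambda_{q_1}-\Lambda_{q_2}=-L\,(G_{q_1}-G_{q_2})\,L .
\]
Antilocality from $W_2$ cancels the left factor. After transposing,
antilocality from $W_1$ cancels the other one. So $G_{q_1}=G_{q_2}$, and two
operators with the same inverse are equal.

For continuous potentials the first cancellation is enough, and it needs only
one datum.

\begin{thm}[{A single measurement, cf.\ \cite[Theorem 4]{CGR22}}]
\label{thm:single}
Let $L$ be $-\cC\cup\cC$-antilocal, let $\Omega$ be connected, and let
$q_1,q_2\in C^0(\Omega)$ be admissible. Let $W_1,W_2\subset E$ be open with
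$\Omega\subset\cC(W_2)$, and let $f\in\Ht(W_1)\setminus\{0\}$. If the support
of $f$ is unbounded, assume that \eqref{eq:anti} holds for all
$u\in H^s(\R^n)$. Then
$\tilde\Lambda_{q_1}f|_{W_2}=\tilde\Lambda_{q_2}f|_{W_2}$ implies $q_1=q_2$.
The same holds with $\Lambda$ in place of $\tilde\Lambda$.
\end{thm}

\begin{rmk}\label{rmk:provisos}
Theorem~\ref{thm:single} drops the $C^1$ regularity of $\Omega$ assumed in
\cite{CGR22}. It contains two provisos that are not in the statement there,
although the proof there needs both. Connectedness is a hypothesis of
\cite[Proposition 4.3]{CGR22}; Remark~\ref{rmk:disconnected} describes what
happens without it. Antilocality on $H^s(\R^n)$ is asserted in
\cite[Lemma 2.9]{CGR22}, but the mollification used there, like ours, covers
only compactly supported functions. We do not know whether it follows from
Definition~\ref{def:anti} in general. Neither proviso concerns
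Theorem~\ref{thm:main}.
\end{rmk}

The Runge property fails in general when $\Omega\not\subset\cC(W)$
\cite[Lemma 4.2]{CGR22}. The Green operator argument still applies in this
situation.

\begin{thm}[Measurement sets that see part of the domain]\label{thm:local}
If $\Omega$ is connected, the conditions $\Omega\subset\cC(W_j)$ in
Theorem~\ref{thm:main} can be replaced by
\[
\Omega\cap\cC(W_1)\cap\cC(W_2)\neq\emptyset .
\]
In particular, $W_1=W_2$ may be any non-empty open subset of $E$.
\end{thm}

\subsection{Relation to earlier work}

The proof of Theorem~\ref{thm:main} in \cite{CGR22} follows the scheme of
Ghosh, Salo and Uhlmann \cite{GSU20}, which uses an Alessandrini identity and
two Runge approximations. Our first cancellation is the observation of Ghosh,
R\"uland, Salo and Uhlmann \cite{GRSU20} that equal data force equal solutions;
compare also \cite{CLL19}. It is known that this observation can replace one of
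the two approximations. Without any approximation, \cite{GRSU20} treats
continuous potentials, and it treats bounded ones for the fractional Laplacian
with $s\geq\frac14$ by means of unique continuation from sets of positive
measure. The proof of Theorem~\ref{thm:single} has the same outline as in
\cite{GRSU20,CGR22}, and the shortening lies in Lemma~\ref{lem:closed}.

The closest recent work is by Harrach and Lin \cite{HL26}. For the fractional
Laplacian observed at one point, they express solutions through $G_q$ and use
its symmetry to apply unique continuation in the source set. For bounded
potentials they too conclude by unique continuation from sets of positive
measure. No such tool is available under Definition~\ref{def:anti}, and we avoid
it by identifying the whole Green operator.

The ingredients of our argument are familiar. Formula \eqref{eq:DN} below is
the Schur complement form of a Dirichlet-to-Neumann map, and a splitting of this
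kind for stable operators appears in \cite{L26}. The transposition is the
computation underlying the duality proof of Runge approximation in
\cite{GSU20}. Continuing an expression built from two Green functions in each
variable in turn is an idea from the method of singular solutions for local
equations \cite{Is88}. The simplification consists in using antilocality
directly as an injectivity statement, twice, instead of converting it into a
density statement. This removes the Hahn--Banach theorem, the integral identity
and all approximation of solutions. The trace and extension theory on
$\cC(\Omega)$ from \cite[Section 2]{CGR22} is not needed either.

\subsection{Outline of the article}

Section~\ref{sec:pre} records two elementary facts about $L$, and
Section~\ref{sec:direct} constructs $G_q$. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:main} and depends on nothing that comes later.
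Section~\ref{sec:single} proves Theorem~\ref{thm:single}, and
Section~\ref{sec:local} proves Theorem~\ref{thm:local}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

Potentials are real-valued and are extended by zero. We write
$\langle\cdot,\cdot\rangle$ for the bilinear pairing of $H^{-s}(\R^n)$ with
$H^s(\R^n)$, and we abbreviate
\[
V:=\Ht(\Omega).
\]
Elements of $\Ht(U)$ vanish a.e.\ outside $U$, since they are $L^2$ limits of
functions that do. If $U$ is open, then $\cC(U)$ is open and contains $U$.

\subsection{The bilinear forms}

By continuity and homogeneity, $\ell(\xi)$ is comparable to $|\xi|^{2s}$. Hence
$L:H^s(\R^n)\to H^{-s}(\R^n)$ is bounded. By \eqref{eq:symbol} and Plancherel's
theorem,
\[
\tilde B_0(u,v)=\langle Lu,v\rangle=\langle Lv,u\rangle .
\]
If $w\in V$, then $(w(x)-w(y))k(x-y)$ vanishes a.e.\ unless one of $x,y$ lies
in $\Omega$ and $x-y\in-\cC\cup\cC$. In that case both points lie in
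$\cC(\Omega)$. Therefore
\begin{equation}\label{eq:forms}
B_q(w,v)=\tilde B_q(w,v)=\langle Lw+qw,v\rangle
\qquad\text{for }w\in V,\ v\in H^s(\R^n).
\end{equation}

\subsection{Antilocality in cones}

From now on $L$ is $-\cC\cup\cC$-antilocal.

\begin{lem}\label{lem:anti}
The implication \eqref{eq:anti} holds for all compactly supported
$u\in H^s(\R^n)$. In particular, if $W\subset E$ is open and
$\Omega\subset\cC(W)$, then
\begin{equation}\label{eq:cancel}
w\in V,\quad Lw=0\ \text{ in }W\quad\Longrightarrow\quad w=0 .
\end{equation}
\end{lem}

\begin{proof}
Let $U'\Subset U$ be a ball and let $\rho_\epsilon$ be a standard mollifier.
For small $\epsilon$, both $\rho_\epsilon*u\in C_c^\infty(\R^n)$ and
$L(\rho_\epsilon*u)=\rho_\epsilon*Lu$ vanish in $U'$. So $\rho_\epsilon*u=0$ in
$\cC(U')$, and in the limit $u=0$ there. The open sets $\cC(U')$ cover
$\cC(U)$. For \eqref{eq:cancel}, note that $w$ vanishes outside $\Omega$, in
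particular in $W$, and hence also in $\cC(W)\supset\Omega$.
\end{proof}

\section{The Direct Problem}\label{sec:direct}

\subsection{Well-posedness and the Green operator}

The following is the usual Fredholm alternative.

\begin{lem}\label{lem:green}
Let $q$ be admissible. For each $g\in H^{-s}(\R^n)$ there is a unique
$G_qg\in V$ with $(L+q)G_qg=g$ in $\Omega$. The operator
$G_q:H^{-s}(\R^n)\to V$ is bounded and symmetric, that is,
$\langle g',G_qg\rangle=\langle g,G_qg'\rangle$.
\end{lem}

\begin{proof}
By density of $C_c^\infty(\Omega)$ in $V$, the equation means that
$\tilde B_q(G_qg,v)=\langle g,v\rangle$ for all $v\in V$. The form
$\tilde B_1$ is an equivalent inner product on $V$. With respect to it,
$\tilde B_q$ is represented by $I+K$, where
$\tilde B_1(Kw,v)=\int_\Omega(q-1)wv\,dx$. The operator $K$ is compact, because
$V$ embeds compactly into $L^2(\Omega)$. By admissibility and \eqref{eq:forms},
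$I+K$ is injective, and so it has a bounded inverse. Finally,
$\langle g',G_qg\rangle=\tilde B_q(G_qg',G_qg)$ is symmetric in $g$ and $g'$.
\end{proof}

\subsection{The Dirichlet-to-Neumann operator}

\begin{lem}\label{lem:DN}
For admissible $q$ and $f\in\Ht(E)$, the unique solution of
\eqref{eq:dirichlet} is $u_f=f-G_qLf$. If $q_1,q_2$ are admissible and
$D:=G_{q_1}-G_{q_2}$, then
\begin{equation}\label{eq:DN}
(\Lambda_{q_1}-\Lambda_{q_2})f
=(\tilde\Lambda_{q_1}-\tilde\Lambda_{q_2})f=-LDLf\quad\text{in }E.
\end{equation}
\end{lem}

\begin{proof}
Write $u=f+w$ with $w\in V$. Since $qf=0$, the problem reads $(L+q)w=-Lf$ in
$\Omega$ by \eqref{eq:forms}, so $w=-G_qLf$. For $h\in C_c^\infty(E)$ we have
$qh=0$, and \eqref{eq:forms} gives
\[
\langle\Lambda_qf,h\rangle=B_0(f,h)-\langle LG_qLf,h\rangle .
\]
The same holds for $\tilde\Lambda_q$ with $\tilde B_0$ in place of $B_0$. In
both cases the first term does not depend on $q$.
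\end{proof}

\section{Antilocality and the Inverse Problem}

\subsection{Infinitely many measurements}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f\in C_c^\infty(W_1)$. By \eqref{eq:data} and \eqref{eq:DN}, the function
$DLf\in V$ satisfies $L(DLf)=0$ in $W_2$. Thus $DLf=0$ by \eqref{eq:cancel}.

Let $g\in H^{-s}(\R^n)$. Since $L$ and $D$ are symmetric,
\begin{equation}\label{eq:transpose}
\langle LDg,f\rangle=\langle Lf,Dg\rangle=\langle g,DLf\rangle=0
\quad\text{for all }f\in C_c^\infty(W_1).
\end{equation}
So $L(Dg)=0$ in $W_1$, and $Dg=0$ by \eqref{eq:cancel}. Hence
$G_{q_1}=G_{q_2}$.

For $v\in C_c^\infty(\Omega)$ it follows that
$v=G_{q_1}(L+q_1)v=G_{q_2}(L+q_1)v$. This says that $(L+q_2)v=(L+q_1)v$ in
$\Omega$. Therefore $q_1=q_2$.
\end{proof}

\begin{rmk}\label{rmk:runge}
The duality and approximation theorems \cite[Theorems 1 and 2]{CGR22} were not
used, but for our operators they can be read off from the same formulas.
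Indeed, $\langle g,u_f-f\rangle=-\langle LG_qg,f\rangle$. So $g$ annihilates
$\mathcal R:=\{u_f-f: f\in C_c^\infty(W)\}$ if and only if $LG_qg=0$ in $W$.
Moreover, $G_q$ maps onto $V$, and $G_qg=0$ if and only if $g$ annihilates $V$.
By the Hahn--Banach theorem, $\mathcal R$ is dense in $V$ if and only if
\eqref{eq:cancel} holds.
\end{rmk}

\subsection{Unique continuation and a single measurement}\label{sec:single}

The covering argument of \cite[Appendix C]{CGR22} exhausts $\Omega$ in finitely
many steps, and this is where it needs a differentiable boundary. Finiteness
plays no role for uniqueness, so the following observation suffices.

\begin{lem}\label{lem:closed}
Let $Z\subset\Omega$ be open with $\Omega\cap\cC(Z)\subset Z$. Then $Z$ is
closed in $\Omega$.
\end{lem}

\begin{proof}
Let $x\in\Omega\cap\overline Z$ and choose $\theta\in\cC$ so short that
$y:=x+\theta\in\Omega$. The open set $y-\cC$ contains $x$, so it meets $Z$.
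Hence $y\in\Omega\cap\cC(Z)\subset Z$, and then
$x=y-\theta\in\Omega\cap\cC(Z)\subset Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Let $u_1,u_2$ be the solutions with datum $f$. Then $u_1-u_2\in V$, and
$L(u_1-u_2)=0$ in $W_2$ by Lemma~\ref{lem:DN}. So $u_1=u_2=:u$ by
\eqref{eq:cancel}. Subtracting the two equations gives $(q_1-q_2)u=0$ in
$\Omega$.

Suppose that $q_1\neq q_2$. By continuity, the largest open set
$Z\subset\Omega$ in which $u$ vanishes is non-empty. In $Z$ we have
$Lu=-q_1u=0$. Thus $u=0$ in $\cC(Z)$, by Lemma~\ref{lem:anti} if $f$ has compact
support and by assumption otherwise. Maximality gives
$\Omega\cap\cC(Z)\subset Z$, so $Z=\Omega$ by Lemma~\ref{lem:closed}. Then
$u=0$ in $\cC(\Omega)\supset W_1$, which contradicts $f\neq0$.
\end{proof}

This argument only uses that $u_j\in f+V$ solves $(L+q_j)u_j=0$ in $\Omega$ in
the sense of distributions, and that $Lu_1=Lu_2$ in $W_2$. It therefore also
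covers unbounded continuous potentials whenever such solutions exist.

\begin{rmk}\label{rmk:disconnected}
If $\Omega$ is not connected, the same proof gives uniqueness unless there is a
non-empty open set $Z$ with $\Omega\cap\cC(Z)=Z$ and $f=0$ in $\cC(Z)$. If such
a set exists, uniqueness fails. Indeed, $\Omega':=\Omega\setminus Z$ is open by
Lemma~\ref{lem:closed}. Let $u\in f+\Ht(\Omega')$ solve $Lu=0$ in $\Omega'$.
Then $u=0$ in $\cC(Z)$, so that $u=Lu=0$ in $Z$. Hence $u$ solves
\eqref{eq:dirichlet} both for $q=0$ and for $q=\mathbf 1_Z$. These potentials
are continuous on $\Omega$, and they are admissible because they are
non-negative.
\end{rmk}

\section{Uniqueness in the Absence of Runge Approximation}\label{sec:local}

Under the hypotheses of Theorem~\ref{thm:local}, the two cancellations
determine $G_q$ only on a part of $\Omega\times\Omega$. We first show that this
determines $q$ locally, by the standard device of testing with oscillating
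functions. All operators are extended complex linearly.

\begin{lem}\label{lem:local}
Let $q_1,q_2$ be admissible and let $U\subset\Omega$ be open. If $Dg=0$ in $U$
for all $g\in C_c^\infty(U)$, then $q_1=q_2$ in $U$.
\end{lem}

\begin{proof}
\emph{Step 1: Asymptotics of $G_q$.} For $\chi\in C_c^\infty(U)$ put
$\chi_t:=e^{itx_1}\chi$ and $m_t:=\ell(te_1)=m_{-t}$. We claim that for
admissible $q$
\begin{equation}\label{eq:asymp}
m_tG_q\chi_t-\chi_t=G_q\big(m_t\chi_t-L\chi_t-q\chi_t\big)\to0
\quad\text{in }V\text{ as }|t|\to\infty .
\end{equation}
Let $\sigma:=\max\{2s-1,0\}<s$. For real $\alpha,\beta$ we have
\[
\big||\alpha-\beta|^{2s}-|\alpha|^{2s}\big|
\leq2|\beta|^{2s-\sigma}(|\alpha|+|\beta|)^{\sigma},
\]
by subadditivity if $2s\leq1$ and by the mean value theorem otherwise. With
$\langle\xi\rangle:=(1+|\xi|^2)^{1/2}$, formula \eqref{eq:symbol} then gives
$|\ell(\eta-\xi)-\ell(\eta)|\leq C\langle\xi\rangle^{2}\langle\eta\rangle^\sigma$.
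Taking $\eta=\xi+te_1$, we obtain
\[
\|m_t\chi_t-L\chi_t-q\chi_t\|_{H^{-s}}^2
\leq C\int_{\R^n}\langle\xi+te_1\rangle^{2(\sigma-s)}
\big(\langle\xi\rangle^4|\hat\chi(\xi)|^2+|\widehat{q\chi}(\xi)|^2\big)\,d\xi .
\]
This tends to zero by dominated convergence, which proves \eqref{eq:asymp}.

\emph{Step 2: Conclusion.} For $g,g'\in C_c^\infty(U)$,
\[
0=\langle g',Dg\rangle
=(\tilde B_{q_2}-\tilde B_{q_1})(G_{q_1}g,G_{q_2}g')
=\int_\Omega(q_2-q_1)\,G_{q_1}g\;G_{q_2}g'\,dx .
\]
Choose $g=m_t\chi_t$ and $g'=m_t\psi_{-t}$ with $\chi,\psi\in C_c^\infty(U)$,
and let $t\to\infty$. By \eqref{eq:asymp}, $\int(q_2-q_1)\chi\psi\,dx=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Call an open set $U\subset\Omega$ \emph{good} if it satisfies the hypothesis of
Lemma~\ref{lem:local}.

\emph{Step 1: $U_0:=\Omega\cap\cC(W_1)\cap\cC(W_2)$ is good.} By
\eqref{eq:data}, \eqref{eq:DN} and Lemma~\ref{lem:anti}, $DLf=0$ in $\cC(W_2)$
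for all $f\in C_c^\infty(W_1)$. So \eqref{eq:transpose} holds for
$g\in C_c^\infty(U_0)$, and Lemma~\ref{lem:anti} gives $Dg=0$ in
$\cC(W_1)\supset U_0$.

\emph{Step 2: If $U$ is good, so is $U^+:=\Omega\cap\cC(U)$.} Suppose that
$g\in C_c^\infty(\Omega)$ and $Dg=0$ in $U$. Since $q_1=q_2$ in $U$,
\[
LDg=q_2G_{q_2}g-q_1G_{q_1}g=0\quad\text{in }U,
\]
and hence $Dg=0$ in $U^+$ by Lemma~\ref{lem:anti}. This applies to every
$g\in C_c^\infty(U)$. By the symmetry of $D$, it follows that $Dg'=0$ in $U$
for every $g'\in C_c^\infty(U^+)$. The same implication, applied to $g'$, shows
that $Dg'=0$ in $U^+$.

\emph{Step 3: Exhaustion.} The sets $U_{j+1}:=U_j^+$ are good. Their union $Z$
is open and non-empty, and it satisfies $\Omega\cap\cC(Z)\subset Z$. By
Lemma~\ref{lem:closed}, $Z=\Omega$. By Lemma~\ref{lem:local}, $q_1=q_2$ in each
$U_j$, and so in $\Omega$.

For the last assertion, note that a non-empty set $W\subset\cC(\Omega)$
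satisfies $\Omega\cap\cC(W)\neq\emptyset$, because $-\cC\cup\cC$ is symmetric.
\end{proof}

\end{document}
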